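\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{condition}{Condition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IX}{\mathbb{X}}
\newcommand{\IY}{\mathbb{Y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}

\title{Sharp averaging principles for catalyst reactant branching
processes and networks with controlled immigration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

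\begin{abstract}
Branching populations are considered in which fast catalysts, held above a
threshold by controlled immigration, set the branching rates of slow
reactants. For one catalyst and one reactant, Budhiraja and Reinhold proved
convergence of the reactant to an averaged diffusion when the catalyst is
subcritical and its offspring laws have uniformly bounded exponential moments.
Here a necessary and sufficient condition for convergence to a Feller diffusion
is obtained, for arbitrary speeds and arbitrary offspring laws with finite
mean. It shows that the exponential moment is superfluous, that a Lindeberg
condition is exactly what is needed, and that averaging at speed $a_n$ breaks
down when the drift of the catalyst is of order $(\log a_n)/a_n$. In that window
the limiting clock is an inverse Gaussian subordinator. The averaging principle
and the convergence of stationary distributions are also established for
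multi-dimensional regulated networks, with inhibition, type conversion and
feedback allowed. The moment condition used for networks is optimal for every
order of growth of the rates.
\end{abstract}

\section{Introduction}\label{sec:intro}

Budhiraja and Reinhold \cite{BR} introduced a model of a regulated chemical
reaction consisting of two near critical branching populations. The catalyst is
restored to the level $n$ whenever it falls below that level, and the reactant
branches at a rate proportional to the catalyst mass. Their averaging principle
\cite[Theorem 4.2]{BR} says that, when the catalyst is accelerated by a factor
$a_n\to\infty$, the scaled reactant converges to a Feller diffusion whose
coefficients involve the stationary mean of a reflected diffusion. Besides the
convergence of the scaled means and variances, the theorem assumes a Lindeberg
condition at the level $\eps\sqrt n$, a strictly negative limiting drift for the
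catalyst, and a uniform exponential moment for its offspring laws.

This work addresses two questions left by that result. The first is to decide
exactly when the reactant has such a limit. The second, raised in the
Introduction of \cite{BR}, is whether the reduction extends to
multi-dimensional regulated networks. Ergodicity conditions and uniform moment
estimates are singled out there as the main obstacles.

We answer the first question with no assumption on the speeds, and none on the
offspring laws beyond finiteness of each mean. Each population is a time change
of a random walk, reflected in the case of the catalyst. There is an explicit
number $m_n$ such that the reactant converges to a Feller diffusion if and only
if, at time $m_n$, the positive part of the catalyst walk is negligible and the
reactant walk is asymptotically normal (Theorem \ref{thm:iff}). Under the
remaining hypotheses of \cite{BR}, the exponential moment can then be deleted,
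and the Lindeberg level can be raised to $\eps n$, at which point the condition
becomes necessary (Corollary \ref{cor:lind}). A strictly negative limiting drift
is not needed either. If $\beta_1^{(n)}$ is the drift of the catalyst, averaging
takes place precisely when $a_n\beta_1^{(n)}/\log a_n\to-\infty$. When this
quantity has a finite limit, the integrated catalyst mass, suitably normalized,
converges to a subordinator (Theorem \ref{thm:window}).

For the second question we consider any number of catalysts and reactants, with
rates that may depend on all species. We give a stability condition, with a
parameter $q\ge1$ that measures the growth of the rates. For catalytic networks
and for multitype branching it reduces to subcriticality, which is necessary
for an equilibrium with integrable masses and rates (Proposition
\ref{prop:classes}). Under this condition and a Lindeberg condition of order
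$q$, the stationary distributions converge (Theorem \ref{thm:stat}) and the
averaging principle holds whenever the averaged equation is well posed (Theorem
\ref{thm:net}). The model of \cite{BR} has $q=1$, so its offspring variances may
even be infinite. For every $q$ there is a network for which the moment
condition is necessary (Theorem \ref{thm:sharp}). We do not claim that it is
necessary for each individual network.

Apart from \cite{BR}, the closest earlier work is the occupation measure method
of Kurtz \cite{Kurtz} and its use for unregulated networks by Kang and Kurtz
\cite{KK}. Our proof for networks follows that scheme. The additional ingredient
is a family of Lyapunov functions that the immigration leaves unchanged; its
form comes from the general relative entropy inequality of Michel, Mischler and
Perthame \cite{MMP}. Chen and Wu have proved averaging for fully coupled
diffusions reflected in convex domains (see the account in \cite{CW}), a setting
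with no particle limit. Our treatment of two species uses the time change of
Lamperti \cite{Lamperti}, the moment method of Darling and Kac \cite{DK}, and
Spitzer's identity. Replacing an additive functional by a local time is a
classical device \cite{KaKo}, and local time clocks appear under null recurrent
fast motion in \cite{PS}. Inverse Gaussian limits are known for integrated fast
square root processes without reflection \cite{AD}.

Section \ref{sec:model} describes the model, Section \ref{sec:stat} treats the
catalysts in equilibrium, and Section \ref{sec:main} states the averaging
results. Auxiliary estimates are gathered in Section \ref{sec:aux}. The network
results are proved in Sections \ref{sec:pfstat} and \ref{sec:pfnet}, and those
for two species in Section \ref{sec:pftwo}.

\subsection{Notation}
We write $|\cdot|$ for the maximum norm and $\mathbf 1=(1,\dots,1)$. Maxima and
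minima of vectors are taken coordinatewise. The Skorohod map with reflection at
$1$ is $\Gamma(f)(t)=f(t)+\sup_{s\le t}(1-f(s))^+$, applied to each coordinate.
Weak convergence, denoted by $\Rightarrow$, refers for processes to the Skorohod
topology. A sequence is $C$-tight if it is tight and its limit points are
continuous. We write $u_n\sim v_n$ if $u_n/v_n\to1$. The symbol $\ee$ stands for
an exponential variable of mean one, independent of everything else.

\section{The network and its fast dynamics}\label{sec:model}

There are $d$ catalysts and $d'$ reactants, and each particle has mass $1/n$.
The mass vectors lie in $\IX=[1,\infty)^d$ and $\IY=\IR_+^{d'}$. The reactions
are indexed by two disjoint finite sets, $\cF$ (fast) and $\cS$ (slow). Reaction
$k$ has a continuous rate function $r_k:\IX\times\IY\to\IR_+$ and a finite jump
measure $\Pi_k^{(n)}$ with finite first moment. This measure lives on
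$n^{-1}\IZ^d$ if $k\in\cF$ and on $n^{-1}\IZ^{d'}$ if $k\in\cS$. We require that
no slow reaction with positive rate can lead out of $\IY$. Put
\[
\cL^{(n)}_y\phi(x)=\sum_{k\in\cF}r_k(x,y)\int
\bigl[\phi(\mathbf 1\vee(x+z))-\phi(x)\bigr]\Pi^{(n)}_k(dz).
\]
The maximum with $\mathbf 1$ is the controlled immigration. Given a speed
$a_n>0$, let $(X^{(n)},Y^{(n)})$ be the Markov chain started at a lattice point
$(x_0^{(n)},y_0^{(n)})$ with generator
\begin{equation}\label{eq:gen}
a_n\cL^{(n)}_y\phi(\cdot,y)(x)+\sum_{k\in\cS}r_k(x,y)\int
\bigl[\phi(x,y+z)-\phi(x,y)\bigr]\Pi^{(n)}_k(dz).
\end{equation}
If the chain explodes, it is kept in a fixed state afterwards. The proofs show
that explosion in a bounded time interval has vanishing probability.

The model of \cite[Section 4.2]{BR}, which we call the \emph{basic model}, has
$d=d'=1$, $\cF=\{1\}$, $\cS=\{2\}$, $r_1=x$, $r_2=xy$ and
\begin{equation}\label{eq:branch}
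\Pi_i^{(n)}=\lambda_i^{(n)}n^2\sum_{l\ge0}\mu_i^{(n)}(l)\,\delta_{(l-1)/n},
\end{equation}
where $\lambda_i^{(n)}$ is a branching rate and $\mu_i^{(n)}$ an offspring law.
For this model we put
\[
\beta_i^{(n)}=\int z\,\Pi_i^{(n)}(dz),\qquad
v_i^{(n)}=\int z^2\,\Pi_i^{(n)}(dz).
\]
These are $\lambda_i^{(n)}c_i^{(n)}$ and $\lambda_i^{(n)}\alpha_i^{(n)}$ in the
notation of \cite{BR}. For a general network, near criticality is expressed as
follows.

\begin{condition}\label{cond:basic}
(i) For each $k\in\cF\cup\cS$ there are a vector $\beta_k$ and a matrix
$\Sigma_k$ such that, for all $\eps>0$,
\[
\int z\,\Pi_k^{(n)}(dz)\to\beta_k,\quad
\int_{|z|\le1}zz^T\,\Pi_k^{(n)}(dz)\to\Sigma_k,\quad
\int_{|z|>\eps}|z|\,\Pi_k^{(n)}(dz)\to0 .
\]

(ii) For each $y$ the fast rates are locally Lipschitz in $x$, and
$\Sigma(x,y):=\sum_{k\in\cF}r_k(x,y)\Sigma_k$ is positive definite for all
$(x,y)$.

(iii) $a_n\to\infty$ and $(x_0^{(n)},y_0^{(n)})\to(x_0,y_0)$.
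\end{condition}

In the basic model, part (i) holds if $\beta_i^{(n)}$ and $v_i^{(n)}$ converge
and
\begin{equation}\label{eq:lind}
\int_{|z|>\eps}z^2\,\Pi_i^{(n)}(dz)\to0\qquad\text{for all }\eps>0 .
\end{equation}
This Lindeberg condition concerns families of more than $\eps n$ offspring, and
it is implied by Condition 2.1 of \cite{BR}.

Let $b(x,y)=\sum_{k\in\cF}r_k(x,y)\beta_k$. On the fast time scale, with the
reactants frozen at $y$, the catalysts will be described by
\begin{equation}\label{eq:frozen}
X^y_t=\Gamma\Bigl(x+\int_0^\cdot b(X^y_s,y)\,ds
+\int_0^\cdot\Sigma(X^y_s,y)^{1/2}\,dB_s\Bigr)(t),
\end{equation}
where $B$ is a standard Brownian motion. As $\Gamma$ is Lipschitz and the
coefficients are locally Lipschitz, there is a pathwise unique solution up to a
possible explosion time.

\section{Asymptotic behavior of the regulated populations}\label{sec:stat}

Let $\cF_i$ be the set of fast reactions that affect catalyst $i$, that is,
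those with $\Pi_k^{(n)}(z_i\ne0)>0$ for some $n$. Put
$\rho_i=\sum_{k\in\cF_i}r_k$. We call a square matrix \emph{subcritical} if its
off-diagonal entries are nonnegative and its eigenvalues have negative real
parts. The next two conditions share a parameter $q\in[1,\infty)$.

\begin{condition}\label{cond:stab}
For each $N\in\IN$ there are $\kappa,C\in(0,\infty)$, a subcritical matrix
$\mathsf M$, a nondecreasing function $F:[1,\infty)\to\IR_+$ and a continuous
function $w(x,y)>0$ such that, on $\IX\times[0,N]^{d'}$ and for all $i$,
\[
b_i+\kappa\rho_i\le w\bigl((\mathsf Mx)_i+C\bigr),\qquad
\rho_i\le F(x_i)\,w|x|^q,\qquad
1+\sum_{k\in\cS}r_k\le Cw|x|^q .
\]
\end{condition}

\begin{condition}\label{cond:mom}
For each $k\in\cF$, $\int_{|z|>1}|z|^q\,\Pi_k^{(n)}(dz)\to0$.
\end{condition}

For $q=1$ the last condition is already contained in Condition
\ref{cond:basic}.

\begin{theorem}\label{thm:stat}
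Suppose Conditions \ref{cond:basic}, \ref{cond:stab} and \ref{cond:mom} hold.
For each $y$, the process $X^y$ does not explode and has a unique stationary
distribution $\nu_y$. The functions
\[
\bar r_k(y)=\int r_k(x,y)\,\nu_y(dx),\qquad k\in\cS,
\]
are finite and continuous. If $y_n\to y$, then for large $n$ the chain generated
by $\cL^{(n)}_{y_n}$ does not explode and has a stationary distribution, and
every choice of such distributions converges weakly to $\nu_y$.
\end{theorem}

Two classes of networks illustrate Condition \ref{cond:stab}. In both,
$\cF=\{1,\dots,d\}$ and the slow rates are at most $C|x|^{q_+}$ for some
$q_+\ge1$. Bounds on rates are understood locally uniformly in $y$.

In a \emph{catalytic network}, reaction $i$ changes only catalyst $i$, according
to a measure of the form \eqref{eq:branch}. Thus $\beta_i$ and $\Sigma_i$ can be
regarded as scalars. The rate is $x_ig_i(x,y)$, where
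$c|x|^{-q_-}\le g_i\le C|x|^{q_+}$ for some $c>0$ and $q_-\ge0$. This allows mass
action catalysis among the fast species along an arbitrary graph, and
inhibition by factors such as $1/(1+x_j)$.

In a \emph{multitype network}, $r_k=x_k$ and a particle may have offspring of
all catalyst types. Then $b=\mathsf M_0x$, where $\mathsf M_0$ has nonnegative
off-diagonal entries.

\begin{proposition}\label{prop:classes}
Suppose Condition \ref{cond:basic} holds.

\textup{(i)} A catalytic network with all $\beta_i<0$ satisfies Condition
\ref{cond:stab} with $q=q_-+q_+$. A multitype network with $\mathsf M_0$
subcritical satisfies it with $q=q_+$.

\textup{(ii)} Conversely, suppose some $X^y$ has a stationary distribution that
integrates $|x|$ and the fast rates. Then all $\beta_i<0$ in the first class,
and $\mathsf M_0$ is subcritical in the second.

\textup{(iii)} Consider a catalytic network as in \textup{(i)} that satisfies
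Condition \ref{cond:mom}. If, for every $i$, $g_i$ does not depend on $x_i$, then
$\nu_y$ has density proportional to
$\prod_{i}x_i^{-1}e^{2\beta_ix_i/\Sigma_i}$.
\end{proposition}

In the absence of autocatalysis, the averaged rates of a catalytic network are
therefore explicit integrals.

\section{Limits of the reactants under fast catalyst dynamics}\label{sec:main}

\subsection{Stochastic averaging for regulated networks}

The averaged equation is
\begin{equation}\label{eq:avg}
d\bar Y_t=\sum_{k\in\cS}\bar r_k(\bar Y_t)\beta_k\,dt
+\sum_{k\in\cS}\sqrt{\bar r_k(\bar Y_t)}\,\Sigma_k^{1/2}\,dB^k_t ,
\end{equation}
with independent Brownian motions $B^k$. We call it \emph{well posed} if for
each initial law it has a $\IY$ valued weak solution on $[0,\infty)$, unique in
law.

\begin{theorem}\label{thm:net}
Suppose Conditions \ref{cond:basic}, \ref{cond:stab} and \ref{cond:mom} hold and
\eqref{eq:avg} is well posed. Then $Y^{(n)}\Rightarrow\bar Y$, where $\bar Y$
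solves \eqref{eq:avg} with $\bar Y_0=y_0$.
\end{theorem}

For the basic model with $\beta_1<0$ we may take $q=1$ and $w=1$, and
\eqref{eq:avg} is Feller's equation, which is well posed. Hence Theorems 3.1 and
4.2 of \cite{BR} hold without the exponential moment, the former for all large
$n$. The next result shows that Condition \ref{cond:mom} cannot be weakened for
any $q$.

\begin{theorem}\label{thm:sharp}
Let $d=d'=1$, $r_1=x$ and $r_2=x^qy$, and let the initial states converge, with
$y_0>0$. Let $\Pi_1^{(n)}$ be of the form \eqref{eq:branch} and satisfy Condition
\ref{cond:basic}\textup{(i)} with $\beta_1<0<\Sigma_1$, and let
$\Pi_2^{(n)}=\frac{n^2}2(\delta_{-1/n}+\delta_{1/n})$. Then
$Y^{(n)}\Rightarrow\bar Y$ for every sequence $a_n\to\infty$ if and only if
Condition \ref{cond:mom} holds.
\end{theorem}

\subsection{A necessary and sufficient condition for two species}
\label{sec:two}

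We now take the basic model and drop Conditions \ref{cond:basic},
\ref{cond:stab} and \ref{cond:mom}. The positive numbers $a_n$ and
$\lambda_i^{(n)}$ are arbitrary, and so are the offspring laws, provided that
each has a finite mean. We let $y_0^{(n)}\to y_0>0$ and start the catalyst at the
threshold, $x_0^{(n)}=1$; see Remark \ref{rem:start} for other initial values.
For $\bar\beta\in\IR$ and $\bar v>0$, denote by $\mathrm{Fel}(\bar\beta,\bar v)$
the solution of
\[
d\bar Y_t=\bar\beta\bar Y_t\,dt+\sqrt{\bar v\bar Y_t}\,dB_t,\qquad
\bar Y_0=y_0 .
\]

Let $S_1^{(n)}$ and $S_2^{(n)}$ be compound Poisson processes with L\'evy
measures $a_n\Pi_1^{(n)}$ and $\Pi_2^{(n)}$, respectively, and put
\[
U_n(\theta)=\int_0^\infty e^{-\theta s}\,
E\Bigl[\frac1{1+\sup_{r\le s}S_1^{(n)}(r)}\Bigr]ds,\qquad\theta>0 .
\]
This function is continuous, strictly decreasing and at most $1/\theta$. It
tends to infinity as $\theta\downarrow0$, because the mean of the supremum is
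$O(s)$. So there is a unique $m_n\ge1$ with
\begin{equation}\label{eq:mn}
U_n(1/m_n)=1 .
\end{equation}
Formula \eqref{eq:U} below expresses $U_n$ through the offspring generating
function. The main result for two species is the following.

\begin{theorem}\label{thm:iff}
Let $\bar\beta\in\IR$ and $\bar v>0$. Then
$Y^{(n)}\Rightarrow\mathrm{Fel}(\bar\beta,\bar v)$ if and only if
\begin{align}
&S_1^{(n)}(m_n)^+\to0\quad\text{in probability},\label{eq:c1}\\
&S_2^{(n)}(m_n)\Rightarrow\mathcal N(\bar\beta,\bar v).\label{eq:c2}
\end{align}
\end{theorem}

To evaluate the criterion near criticality, define
\[
\Xi(\chi)=\int_0^\infty\frac{\chi e^{-u}}{\chi+u}\,du,\qquad\chi>0 .
\]
This function is increasing and concave, and $\Xi(\chi)\sim\chi\log(1/\chi)$ as
$\chi\downarrow0$. The probability density proportional to $x^{-1}e^{-\chi x}$
on $[1,\infty)$ has mean $1/\Xi(\chi)$. Thus the constant $m_X$ below is the one
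in \cite[Theorem 4.2]{BR}.

\begin{corollary}\label{cor:lind}
Suppose $a_n\to\infty$, $\beta_i^{(n)}\to\beta_i\in\IR$ and
$v_i^{(n)}\to v_i\in(0,\infty)$ for $i=1,2$, with $\beta_1<0$. Let
$m_X=1/\Xi(2|\beta_1|/v_1)$. Then
$Y^{(n)}\Rightarrow\mathrm{Fel}(m_X\beta_2,m_Xv_2)$ if and only if
\eqref{eq:lind} holds for $i=1$ and $i=2$.
\end{corollary}

In the last theorem the drift of the catalyst may have either sign and may tend
to zero.

\begin{theorem}\label{thm:window}
Suppose $a_n\to\infty$, $\beta_1^{(n)}$ is bounded,
$v_1^{(n)}\to v\in(0,\infty)$ and \eqref{eq:lind} holds for $i=1$. Put
$\gamma_n=a_n\beta_1^{(n)}/\log a_n$.

\textup{(i)} Condition \eqref{eq:c1} holds if and only if $\gamma_n\to-\infty$.
In that case $m_n\sim1/\Xi(2|\beta_1^{(n)}|/v)$.

\textup{(ii)} Suppose $\gamma_n\to\gamma\in\IR$, and let
$k_n=a_n/(\log a_n)^2$. The finite-dimensional distributions of
$k_n^{-1}\int_0^tX^{(n)}_s\,ds$ converge, in $[0,\infty]$, to those of the
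possibly killed subordinator $\mathcal T$ with
\[
Ee^{-\theta\mathcal T_t}
=\exp\Bigl(-\frac t2\bigl(\gamma+\sqrt{\gamma^2+2v\theta}\bigr)\Bigr).
\]
If moreover $\gamma\le0$ and
$S_2^{(n)}(k_n)\Rightarrow\mathcal N(\bar\beta,\bar v)$, then the
finite-dimensional distributions of $Y^{(n)}$ converge to those of
$\bar Y\circ\mathcal T$, where $\bar Y=\mathrm{Fel}(\bar\beta,\bar v)$ is
independent of $\mathcal T$.
\end{theorem}

In particular, unless $\gamma_n\to-\infty$, no choice of the reactant's rates
and offspring laws yields a Feller limit.

\section{Auxiliary results}\label{sec:aux}

In Lemmas \ref{lem:lyap} and \ref{lem:frozen} we assume Conditions
\ref{cond:basic}, \ref{cond:stab} and \ref{cond:mom}. We also fix $N\in\IN$ and
work with the \emph{truncated network}, in which $r_k(x,y)$ and $w(x,y)$ are
replaced by their values at $(x,y\wedge N\mathbf 1)$. For this network the
inequalities of Condition \ref{cond:stab} hold on all of $\IX\times\IY$, and the
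rates are bounded when $x$ is bounded. Put $W(x,y)=w(x,y)|x|^q$.

\begin{lemma}\label{lem:lyap}
There are $K,c,R_0\in(0,\infty)$ with the following property. For each
$R\ge R_0$ there are $n_R\in\IN$ and a continuous $V_R:\IX\to\IR_+$, tending to
infinity with $|x|$, such that
\begin{equation}\label{eq:lyap}
\cL^{(n)}_yV_R(x)\le K-c\,(|x|\wedge R)^2\,W(x,y),\qquad
n\ge n_R,\quad(x,y)\in\IX\times\IY .
\end{equation}
\end{lemma}

The function $V_R$ grows only like $|x|^q$, while $K$ and $c$ do not depend on
$R$. This is what gives uniform integrability of the rates with no moment beyond
order $q$.

The next lemma is a form of the martingale central limit theorem. Its hypothesis
follows from Condition \ref{cond:basic}(i).

\begin{lemma}\label{lem:mclt}
Suppose finitely many sequences of finite measures satisfy, for all $\eps>0$,
\begin{equation}\label{eq:triple}
\Pi_k^{(n)}(|z|>\eps)\to0,\quad
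\int_{|z|\le1}z\,\Pi_k^{(n)}(dz)\to\beta_k,\quad
\int_{|z|\le1}zz^T\,\Pi_k^{(n)}(dz)\to\Sigma_k .
\end{equation}
Let $J^{(n)}$ be a pure jump process, started at $0$, whose jump measure has
compensator $\sum_kdI_k^{(n)}(t)\,\Pi_k^{(n)}(dz)$. Assume that the $I_k^{(n)}$
are continuous, nondecreasing, started at $0$ and $C$-tight. Then
$(J^{(n)},I^{(n)})$ is $C$-tight. For each limit point $(J,I)$, the process
$J-\sum_k\beta_kI_k$ is a local martingale with bracket $\sum_k\Sigma_kI_k$ in
the filtration generated by $(J,I)$.
\end{lemma}

\begin{lemma}\label{lem:frozen}
For large $n$, neither the truncated network nor any of the chains generated by
$\cL_y^{(n)}$ explodes. The process $X^y$ does not explode. If the network starts
at $(x_n,y_n)\to(x,y)$, then
\[
(X^{(n)}_{\cdot/a_n},Y^{(n)}_{\cdot/a_n})\Rightarrow(X^y,y),\qquad X^y_0=x .
\]
The chain generated by $\cL^{(n)}_{y_n}$ and started at $x_n$ also converges
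weakly to $X^y$.
\end{lemma}

\subsection{Proofs of auxiliary results}

\begin{proof}[Proof of Lemma \ref{lem:lyap}]
All constants in this proof are independent of $R\ge1$. Adding a small positive
number to every entry of $\mathsf M$, we may assume that its off-diagonal
entries are positive. By the Perron--Frobenius theorem there are $\lambda>0$ and
positive vectors $l,p$ with $l^T\mathsf M=-\lambda l^T$ and
$\mathsf Mp=-\lambda p$. Normalize so that all $p_i\ge1$. Write $s_i=x_i/p_i$ and
define, for $s\in\IR$ and $x\in\IR^d$,
\[
h(s)=\int_0^{(s-1)^+}t^{q-1}(t\wedge R)^2\,dt,\qquad
V_R(x)=\sum_il_ip_ih(s_i).
\]
The function $h$ is convex and vanishes on $(-\infty,1]$. Hence
$V_R(\mathbf 1\vee x)=V_R(x)$, and the immigration can be ignored in computing
$\cL_y^{(n)}V_R$.

\emph{Step 1: a single reaction.} Let $D(s,z)=h(s+z)-h(s)-h'(s)z$. The function
$h'$ is locally Lipschitz, and for almost all $s>1$,
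\[
h''(s)\le(q+1)\frac{h'(s)}{s-1}\le(q+1)s^q .
\]
Also $h'(s+1)\le2^{q+1}h'(s)$ for $s\ge2$. We use the first bound on $h''$ for
large $s$ and the second for bounded $s$. For each $\delta>0$ this gives a
$C_\delta$ such that
\[
D(s,z)\le z^2\bigl(\delta h'(s)+C_\delta\bigr),\qquad s\ge0,\ |z|\le1 .
\]
For $s\ge0$ and every real $z$,
\[
D(s,z)\le|z|\,h'(s+|z|)\le R^2(1\vee|z|)^q(1+s)^{q-1}
\le3^{q-1}R^2(1\vee|z|)^q\bigl(1+h'(s)\bigr).
\]
Apply the former estimate, with $\delta$ small, to the jumps of norm at most
$1$, and the latter to the other jumps. By Conditions \ref{cond:basic}(i) and
\ref{cond:mom} there is a $C_0$, and for each $R$ an $n_R$, such that for
$n\ge n_R$ and $k\in\cF_i$,
\[
p_i\int\bigl[h(s_i+z_i/p_i)-h(s_i)\bigr]\Pi_k^{(n)}(dz)
\le h'(s_i)\bigl(\beta_{k,i}+\kappa/2\bigr)+C_0 .
\]
For $k\notin\cF_i$, both the left side and $\beta_{k,i}$ vanish. Multiply by
$l_ir_k$, sum, and use Condition \ref{cond:stab} to get
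\begin{equation}\label{eq:ly1}
\cL_y^{(n)}V_R\le w\sum_il_ih'(s_i)\bigl((\mathsf Mx)_i+C\bigr)
+\sum_il_i\rho_i\Bigl(C_0-\frac\kappa2h'(s_i)\Bigr).
\end{equation}

\emph{Step 2: the second sum.} Choose $R_1\ge1$ with $\kappa R_1^2\ge2C_0$, and
let $R\ge R_1$. The $i$th term is nonpositive if $s_i\ge R_1+1$. Otherwise
$\rho_i\le F(p_i(R_1+1))W$. So the second sum in \eqref{eq:ly1} is at most
$C_1W$.

\emph{Step 3: the first sum.} Convexity gives
$h'(s_i)(s_j-s_i)\le h(s_j)-h(s_i)$, with equality for $i=j$. Therefore
\begin{align*}
\sum_il_ih'(s_i)(\mathsf Mx)_i
&\le\sum_il_ih'(s_i)s_i(\mathsf Mp)_i
+\sum_{i,j}l_i\mathsf M_{ij}p_j\bigl(h(s_j)-h(s_i)\bigr)\\
&=-\lambda\sum_il_ix_ih'(s_i),
\end{align*}
since the double sum vanishes by the two eigenvector equations. If
$x_i\ge2p_i$, then $h'(s_i)\ge(2p_i)^{-q-1}x_i^{q-1}(x_i\wedge R)^2$. For bounded
$x_i$, $h'(s_i)$ is bounded uniformly in $R$. Thus
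\[
h'(s_i)(C-\lambda x_i)\le C_2-c_2x_i^q(x_i\wedge R)^2
\]
for some $C_2,c_2>0$. Since $w\le W$, we conclude from \eqref{eq:ly1} that
\[
\cL_y^{(n)}V_R\le\bigl(C_3-2c(|x|\wedge R)^2\bigr)W
\]
for some $C_3,c>0$. Take $R_0\ge R_1$ with $cR_0^2\ge C_3$, and
$K=C_3\sup\{W(x,y):|x|\le R_0\}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mclt}]
The compensator of the number of jumps larger than $\eps$ in $[0,T]$ tends to
zero in probability. So with probability tending to one there is no such jump,
and we may discard the jumps larger than $1$. The compensated sum $M^{(n)}$ of
the remaining jumps has predictable bracket
$\sum_kI_k^{(n)}\int_{|z|\le1}zz^T\Pi_k^{(n)}(dz)$, which is $C$-tight. Hence
$M^{(n)}$ is tight \cite[Theorem VI.4.13]{JS}, and it is $C$-tight because its
jumps vanish. When stopped at the exit of $M^{(n)}$ from a ball, the local
martingales $M^{(n)}$ and $M^{(n)}(M^{(n)})^T-\langle M^{(n)}\rangle$ have
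uniformly bounded jumps. Weak limits of such processes, taken jointly with
adapted processes, are local martingales \cite[Proposition IX.1.17]{JS}. The
result follows from \eqref{eq:triple}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:frozen}]
Let $V=V_{R_0}$ and $n\ge n_{R_0}$. The jump rates are bounded until $|X^{(n)}|$
exceeds a given level $L$. Dynkin's formula and \eqref{eq:lyap} give
\[
P\bigl(|X^{(n)}_{t/a_n}|>L\text{ for some }t\le T\bigr)
\le\frac{V(x_n)+KT}{\inf_{|x|>L}V(x)} .
\]
This rules out explosion. It also shows that, on the time scale $t/a_n$, the
integrated rates of the fast reactions are $C$-tight. Those of the slow
reactions carry a factor $1/a_n$ and tend to zero. By Lemma \ref{lem:mclt},
$Y^{(n)}_{\cdot/a_n}\Rightarrow y$.

Let $J^{(n)}$ be the sum of the fast jumps $z$, before the maximum with
$\mathbf 1$ is taken. Then $X^{(n)}_{\cdot/a_n}=\Gamma(x_n+J^{(n)})$. By Lemma
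\ref{lem:mclt} and the continuity of $\Gamma$ and of the rates, this sequence is
tight and every limit point is a weak solution of \eqref{eq:frozen} on
$[0,\infty)$. Pathwise uniqueness identifies the limit and shows that $X^y$ does
not explode. The same argument without slow reactions applies to
$\cL^{(n)}_{y_n}$.
\end{proof}

\section{Proofs of results from Section \ref{sec:stat}}\label{sec:pfstat}

\subsection{Proof of Theorem \ref{thm:stat}}

The assertions are local in $y$, so we may work with a truncated network.
Nonexplosion is part of Lemma \ref{lem:frozen}.

We first prove uniqueness. By the occupation times formula and the positivity of
the diagonal of $\Sigma$, the process $X^y$ spends zero time on the boundary of
$\IX$. On a smooth bounded domain with closure in the interior of $\IX$, its
coefficients are Lipschitz and uniformly elliptic. The process killed on leaving
such a domain therefore has a strictly positive transition density
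\cite{Aronson}. It follows that the resolvent of $X^y$, from any starting point,
charges every subset of $\IX$ of positive Lebesgue measure. An irreducible kernel
has at most one invariant probability \cite[Chapter 10]{MT}.

Now let $y_n\to y$. Since $W\ge1/C$, for a large fixed $R$ the right side of
\eqref{eq:lyap} is at most $-1$ outside a finite set of lattice points. By
Dynkin's formula, for $n\ge n_R$ the expected fraction of time that the chain
spends in this set stays bounded away from zero. So the chain has a positive
recurrent state, and hence a stationary distribution.

Let $\nu^{(n)}$ be any stationary distribution, let $P_s$ be the semigroup of the
chain, and put $f=c(|x|\wedge R)^2W(x,y_n)$. For $n\ge n_R$ and $L>0$,
\[
\frac1t\int_0^tP_s(f\wedge L)(x)\,ds\le\bigl(K+V_R(x)/t\bigr)\wedge L .
\]
Integrate against $\nu^{(n)}$, let $t\to\infty$, and then let $L\to\infty$. This
gives
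\begin{equation}\label{eq:statmom}
\int(|x|\wedge R)^2W(x,y_n)\,\nu^{(n)}(dx)\le K/c,\qquad
R\ge R_0,\ n\ge n_R .
\end{equation}
Thus $\limsup_n\int_{|x|>R}W(x,y_n)\,\nu^{(n)}(dx)\le K/(cR^2)$. In particular
$\{\nu^{(n)}\}$ is tight. Lemma \ref{lem:frozen} holds along every convergent
sequence of starting points, so each limit point is stationary for $X^y$. This
proves that $\nu_y$ exists and that $\nu^{(n)}\Rightarrow\nu_y$. Fatou's lemma in
\eqref{eq:statmom} yields
\begin{equation}\label{eq:limmom}
\int|x|^2W(x,y)\,\nu_y(dx)\le K/c .
\end{equation}

Finally, let $\phi$ be continuous with $|\phi|$ bounded by a multiple of $W$, and
put $\bar\phi(y)=\int\phi(x,y)\nu_y(dx)$. The tail bound above shows that
$\int\phi(x,y_n)\nu^{(n)}(dx)\to\bar\phi(y)$ whenever $y_n\to y$. Given
$y^j\to y$, choose $n_j\uparrow\infty$ so that the corresponding integral for
$\cL^{(n_j)}_{y^j}$ is within $1/j$ of $\bar\phi(y^j)$. It follows that
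$\bar\phi(y^j)\to\bar\phi(y)$. So $\bar\phi$ is continuous. This applies to the
slow rates and to all bounded continuous $\phi$. \qed

\subsection{Proof of Proposition \ref{prop:classes}}

(i) For a catalytic network, $\rho_i=r_i$ and $b_i=\beta_ir_i$. Take
$\kappa=\min_i|\beta_i|/2$, $w=|x|^{-q_-}$, $\mathsf M=-\kappa c\,\mathrm{Id}$
and $F(x_i)=Cx_i$. For a multitype network, $\rho_i\le\sum_kx_k$. Take $w=1$,
$F=d$ and $\mathsf M=\mathsf M_0+\kappa\mathbf 1\mathbf 1^T$ with $\kappa$ small.

(ii) Let $\nu$ be the stationary distribution, and let $\eta$ be the reflection
term of the stationary solution. Taking expectations in \eqref{eq:frozen} gives
$\int b_i\,d\nu=-E\eta_i(1)$. By the irreducibility shown above, which uses only
Condition \ref{cond:basic}, $\nu$ charges every neighborhood of $\mathbf 1$. Near
that point the coefficients are bounded and uniformly elliptic. So, when the
starting point is close enough to $\mathbf 1$, the $i$th coordinate of the
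argument of $\Gamma$ falls below $1$ before time $1$ with positive probability.
Hence $\int b_i\,d\nu<0$ for all $i$. In the first class this says that
$\beta_i<0$. In the second it says that all entries of $\mathsf M_0\int x\,d\nu$
are negative. Pairing with a nonnegative left Perron vector shows that
$\mathsf M_0$ is subcritical.

(iii) Consider the one-dimensional chain with rate function $x$ and jump measure
$\Pi_i^{(n)}$. By Theorem \ref{thm:stat}, for large $n$ it has a stationary
distribution $\nu_i^{(n)}$, and these converge. By \cite[Proposition 3.1]{BR} the
limit has density proportional to $x^{-1}e^{2\beta_ix/\Sigma_i}$. Since $g_i$ does
not involve $x_i$, the product $\bigotimes_i\nu_i^{(n)}$ satisfies the balance
equations of each summand of $\cL_y^{(n)}$ separately. For large $n$ the chain
generated by $\cL_y^{(n)}$ is nonexplosive. It is also irreducible, since
$\beta_i<0<\Sigma_i$ forces both jumps of size $-1/n$ and upward jumps. So the
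product is its stationary distribution \cite[Section 3.5]{Norris}. Let
$n\to\infty$ and apply Theorem \ref{thm:stat}. \qed

\section{Proofs of Theorems \ref{thm:net} and \ref{thm:sharp}}\label{sec:pfnet}

\subsection{Proof of Theorem \ref{thm:net}}

Until Step 3 we work with a truncated network. Fix $T>0$.

\emph{Step 1: tightness.} Dynkin's formula and \eqref{eq:lyap} give
\[
c\,E\int_0^T(|X^{(n)}_s|\wedge R)^2W(X^{(n)}_s,Y^{(n)}_s)\,ds
\le KT+V_R(x_0^{(n)})/a_n,\qquad n\ge n_R .
\]
Consequently, for $R\ge R_0$,
\begin{equation}\label{eq:ui}
\limsup_nE\int_0^TW(X^{(n)}_s,Y^{(n)}_s)1_{\{|X^{(n)}_s|>R\}}\,ds
\le\frac{KT}{cR^2}.
\end{equation}
For $k\in\cS$ let $I_k^{(n)}(t)=\int_0^tr_k(X^{(n)}_s,Y^{(n)}_s)\,ds$. The part of
this integral over $\{|X^{(n)}_s|\le R\}$ is Lipschitz in $t$, uniformly in $n$,
and the rest is controlled by \eqref{eq:ui}. So $I^{(n)}$ is $C$-tight, and by
Lemma \ref{lem:mclt} so is $(Y^{(n)},I^{(n)})$. Since $W\ge1/C$, the probability
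measures
\[
\mu_n=\frac1T\int_0^TP\bigl((X^{(n)}_s,Y^{(n)}_s)\in\cdot\,\bigr)\,ds
\]
are tight as well. Pass to a subsequence along which $\mu_n\Rightarrow\mu$.

\emph{Step 2: averaging.} Let $P^{(n)}_t$ be the semigroup of the network. For
bounded continuous $\phi$,
\[
\Bigl|\int\bigl(P^{(n)}_{t/a_n}\phi-\phi\bigr)\,d\mu_n\Bigr|
\le\frac{2t\|\phi\|_\infty}{a_nT}.
\]
By Lemma \ref{lem:frozen}, $\mu$ is invariant for the process $(X^y,y)$.
Disintegration and the uniqueness in Theorem \ref{thm:stat} show that
$\mu(dx,dy)=\nu_y(dx)\mu'(dy)$ for some probability measure $\mu'$.

Let $\phi$ be bounded and continuous. Recall that $\bar\phi$ is then continuous.
For $\tau>0$ put
\begin{align*}
g_\tau^{(n)}(x,y)&=E_{x,y}\Bigl|\frac{a_n}\tau\int_0^{\tau/a_n}
\bigl[\phi(X^{(n)}_s,Y^{(n)}_s)-\bar\phi(Y^{(n)}_s)\bigr]ds\Bigr|,\\
g_\tau(x,y)&=E_x\Bigl|\frac1\tau\int_0^\tau\phi(X^y_s,y)\,ds-\bar\phi(y)\Bigr| .
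\end{align*}
Replacing the integrand by its moving average over windows of length $\tau/a_n$
and using the Markov property, we get
\[
E\sup_{t\le T}\Bigl|\int_0^t
\bigl[\phi(X^{(n)}_s,Y^{(n)}_s)-\bar\phi(Y^{(n)}_s)\bigr]ds\Bigr|
\le T\int g_\tau^{(n)}d\mu_n+\frac{4\tau\|\phi\|_\infty}{a_n}.
\]
By Lemma \ref{lem:frozen}, $g_\tau^{(n)}(x_n,y_n)\to g_\tau(x,y)$ whenever
$(x_n,y_n)\to(x,y)$. So the right side tends to $T\int g_\tau\,d\mu$. Each
$\nu_y$ is ergodic, being the only stationary distribution. The $L^1$ ergodic
theorem and bounded convergence therefore give $\int g_\tau\,d\mu\to0$ as
$\tau\to\infty$. Hence the left side tends to zero.

Take for $\phi$ the product of $r_k$ and a continuous, compactly supported,
$[0,1]$ valued function of $x$ that equals $1$ on $\{|x|\le R\}$. By
\eqref{eq:ui} and \eqref{eq:limmom}, the errors made in replacing $r_k$ by
$\phi$ and $\bar r_k$ by $\bar\phi$ are asymptotically $O(R^{-2})$ in $L^1$.
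Letting $R\to\infty$, we obtain
\[
\sup_{t\le T}\Bigl|I_k^{(n)}(t)-\int_0^t\bar r_k(Y^{(n)}_s)\,ds\Bigr|\to0
\quad\text{in probability}.
\]
The subsequence was arbitrary. By Lemma \ref{lem:mclt}, every limit point of
$Y^{(n)}$ is a weak solution of \eqref{eq:avg} with the truncated coefficients.

\emph{Step 3: removing the truncation.} Let $N>|y_0|$. The original and the
truncated network can be coupled so that they agree until $|Y^{(n)}|\ge N$. A
well posed martingale problem has unique solutions up to the exit from an open
set \cite[Theorem 4.6.1]{EK}. So each limit point from Step 2 has the law of
$\bar Y$ until its norm reaches $N$. By the portmanteau theorem, the probability
that the two networks differ on $[0,T]$ is asymptotically at most
$P(\sup_{t\le T}|\bar Y_t|\ge N)$. This tends to zero as $N\to\infty$, and the
theorem follows. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}

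Sufficiency is Theorem \ref{thm:net} with $w=1$. For necessity, suppose that
$\int_{z>1}z^q\,\Pi_1^{(n)}(dz)\ge\delta>0$ along a subsequence, to which we
restrict attention. Theorem \ref{thm:stat}, applied to the catalyst alone with
exponent $1$, gives stationary distributions $\nu^{(n)}\Rightarrow\nu$. The limit
has an exponentially decaying density, so $\bar m=\int x^q\,d\nu$ is finite. We
claim that
\begin{equation}\label{eq:excess}
\liminf_n\int x^q\,d\nu^{(n)}\ge\bar m+\frac{\delta}{2q|\beta_1|}.
\end{equation}

It suffices to consider those $n$ for which the integral is finite. Put
$\pi(x)=x\nu^{(n)}(\{x\})$, $\Pi_-=\Pi_1^{(n)}(\{-1/n\})$ and
$\bar\Pi(t)=\Pi_1^{(n)}([t,\infty))$ for $t\in\{1/n,2/n,\dots\}$. Summing the
balance equations over the states below $x$ gives
\[
\Pi_-\,\pi(x)=\sum_{x'<x}\pi(x')\bar\Pi(x-x'),\qquad x>1 .
\]
For $L\in\IN$ multiply by $g(x)=x^{q-1}1_{\{x>L\}}$ and sum over $x$. We have
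\[
g(x'+t)\ge g(x')+1_{\{x'\le L\}}g(t),\qquad
\sum_t\bar\Pi(t)=\Pi_-+n\beta_1^{(n)} .
\]
For large $n$ it follows that
\[
|\beta_1^{(n)}|\int_{x>L}x^q\,d\nu^{(n)}
\ge\nu^{(n)}([1,L])\,\frac1n\sum_t\bar\Pi(t)g(t)
\ge\frac{\nu^{(n)}([1,L])}{2q}\int_{z>2L}z^q\,\Pi_1^{(n)}(dz).
\]
In the last step we used $n^{-1}\sum_{L<t\le z}t^{q-1}\ge(z^q-L^q)/q$. By
Condition \ref{cond:basic}(i), the final integral is at least $\delta-o(1)$.
Letting $n\to\infty$ and then $L\to\infty$ proves \eqref{eq:excess}.

For large $n$ the catalyst chain is irreducible. Apply the ergodic theorem for
each fixed $n$. By \eqref{eq:excess}, there are $m'>\bar m$ and $a_n\to\infty$
such that $\int_0^1(X_s^{(n)})^q\,ds\ge m'$ with probability tending to one. Now
$Y_1^{(n)}$ is an independent scaled critical binary branching process $Z^{(n)}$
evaluated at this integral. As $Z^{(n)}$ is a martingale,
$E\exp(-Z_t^{(n)})$ is nondecreasing in $t$, and its limit is
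$\exp(-y_0/(1+t/2))$. Hence
\[
\liminf_nEe^{-Y_1^{(n)}}\ge e^{-y_0/(1+m'/2)}>e^{-y_0/(1+\bar m/2)}
=Ee^{-\bar Y_1},
\]
and $Y^{(n)}$ does not converge to $\bar Y$. \qed

\section{Proofs of results from Section \ref{sec:two}}\label{sec:pftwo}

We suppress $n$ in the notation for processes. Define
\[
\ell_s=-\inf_{r\le s}S_1(r),\qquad Q_s=S_1(s)+\ell_s,\qquad
H_s=\int_0^s\frac{dr}{1+Q_r},\qquad A=H^{-1}.
\]
Here $H_\infty=\infty$, because $Q_s=O(s)$ almost surely. Let $Z$ be independent
of $S_1$, started at $y_0^{(n)}$, with generator
$y\int[\phi(y+z)-\phi(y)]\Pi_2^{(n)}(dz)$. The generator of $(1+Q,Z)$ is
\eqref{eq:gen} divided by $x$. So the basic model can be realized as
\begin{equation}\label{eq:lamperti}
X_t=1+Q(A_t),\qquad Y_t=Z(A_t),\qquad A_t=\int_0^tX_s\,ds .
\end{equation}
By time reversal, $Q_s$ has the law of $\sup_{r\le s}S_1(r)$. Hence
$s\mapsto EH_s$ is concave, and $U_n(\theta)=E\int_0^\infty e^{-\theta s}dH_s$.

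We also record a fact about $Z$. For any $k_n>0$, the convergence
$S_2(k_n)\Rightarrow\mathcal N(\bar\beta,\bar v)$ is equivalent to
\eqref{eq:triple} for the measures $k_n\Pi_2^{(n)}$, with limits $\bar\beta$ and
$\bar v$ \cite[Theorem VII.2.9]{JS}. It implies
\begin{equation}\label{eq:Z}
Z(k_n\,\cdot)\Rightarrow\mathrm{Fel}(\bar\beta,\bar v).
\end{equation}
Indeed, apply Lemma \ref{lem:mclt} with the rate $y\wedge N$, and remove the
truncation as in Step 3 of the proof of Theorem \ref{thm:net}.

\subsection{Proof of Theorem \ref{thm:iff}}

The first two lemmas characterize the law of large numbers for the clock $A$.

\begin{lemma}\label{lem:clock}
Let $k_n>0$. Then $A_t/k_n\to t$ in probability for every $t$ if and only if
$k_n\sim m_n$ and $U_n(2/m_n)\to1/2$.
\end{lemma}

\begin{proof}
Put $\tilde H_s=H_{k_ns}$ and $\eta_n(s)=E\tilde H_s$. The convergence of
$A/k_n$ is equivalent to $\tilde H_s\to s$ in probability for every $s$. The
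reflected walk is monotone in its starting point. So the Markov property gives
\begin{equation}\label{eq:kac}
E\tilde H_s^2=2E\int_0^s(\tilde H_s-\tilde H_r)\,d\tilde H_r
\le2\int_0^s\eta_n(s-r)\,d\eta_n(r)\le2\eta_n(s)^2 .
\end{equation}
Moreover, by concavity and integration by parts,
\begin{equation}\label{eq:eta}
\eta_n(s)\le(1+s)\eta_n(1),\qquad
U_n(\theta/k_n)=\int_0^\infty e^{-s}\eta_n(s/\theta)\,ds .
\end{equation}

Suppose $\tilde H_s\to s$. By \eqref{eq:kac} and the Paley--Zygmund inequality,
$P(\tilde H_s\ge\eta_n(s)/2)\ge1/8$. So $\eta_n(s)$ is bounded, $\tilde H_s$ is
bounded in $L^2$, and $\eta_n(s)\to s$. By \eqref{eq:eta},
$U_n(\theta/k_n)\to1/\theta$ for all $\theta>0$. Monotonicity of $U_n$ and
\eqref{eq:mn} then give $k_n\sim m_n$ and $U_n(2/m_n)\to1/2$.

For the converse we may take $k_n=m_n$. By \eqref{eq:mn} and \eqref{eq:eta},
$\eta_n(1)\le e$. Let $\eta$ be a subsequential pointwise limit of $\eta_n$ on
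$(0,\infty)$. It is nonnegative and concave, and dominated convergence gives
\[
\int_0^\infty e^{-s}\eta(s)\,ds=1,\qquad
\int_0^\infty e^{-s}\bigl(2\eta(s/2)-\eta(s)\bigr)\,ds=0 .
\]
The second integrand is continuous and nonnegative, so it vanishes. The monotone
function $\eta(s)/s$ is thus invariant under halving of $s$, and hence constant.
The first identity gives $\eta(s)=s$. So $\eta_n(s)\to s$ locally uniformly. By
\eqref{eq:kac}, $\limsup_nE\tilde H_s^2\le s^2$, and $\tilde H_s\to s$ in $L^2$.
\end{proof}

\begin{lemma}\label{lem:spitzer}
$U_n(2/m_n)\to1/2$ if and only if \eqref{eq:c1} holds.
\end{lemma}

\begin{proof}
Put $S_t=S_1(m_nt)$, $\bar S_t=\sup_{r\le t}S_r$ and
$\varphi_n(t,u)=E[1-e^{-uS_t^+}]$. Spitzer's identity for L\'evy processes
\cite[Section 45]{Sato} states that
\[
G_\theta(u):=Ee^{-u\bar S_{\ee/\theta}}
=\exp\Bigl(-\int_0^\infty t^{-1}e^{-\theta t}\varphi_n(t,u)\,dt\Bigr).
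\]
Thus $G_2=G_1e^{\Lambda_n}$, where
\[
\Lambda_n(u)=\int_0^\infty\frac{e^{-t}-e^{-2t}}t\,\varphi_n(t,u)\,dt .
\]
The function $\Lambda_n$ is nondecreasing and concave, with values in
$[0,\log2]$. Since
$\int_0^\infty e^{-u}G_\theta(u)\,du=(\theta/m_n)U_n(\theta/m_n)$, we have
\[
2U_n(2/m_n)=\int e^{\Lambda_n}\,d\omega_n,
\]
where $\omega_n$ is the probability measure with density proportional to
$e^{-u}G_1(u)$. So $U_n(2/m_n)\to1/2$ if and only if
$\int\Lambda_n\,d\omega_n\to0$.

\emph{Step 1: this is equivalent to $S_\ee^+\to0$ in probability.} Let
$j_n(u)=E[1-e^{-uS_\ee^+}]$. The finite measures $e^{-t}dt$ and
$t^{-1}(e^{-t}-e^{-2t})dt$ are equivalent. Hence, for any sequence $u_n$,
$\Lambda_n(u_n)\to0$ if and only if $j_n(u_n)\to0$.

Concavity gives $\Lambda_n(u)\le(1+u)\Lambda_n(1)$. The mean of $\omega_n$ is at
most $1$, because $G_1$ is nonincreasing. So $j_n(1)\to0$ implies
$\int\Lambda_n\,d\omega_n\to0$.

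Conversely, suppose $\int\Lambda_n\,d\omega_n\to0$. Let $u_n$ be the largest
$u\in(0,1]$ with $G_1(u)\ge1/2$. The integral of $e^{-u}G_1(u)$ is at most
$u_n/2$ over $[0,u_n/2]$ and at least $u_n/(4e)$ over $[u_n/2,u_n]$. Therefore
$\omega_n([u_n/2,\infty))\ge1/7$, and
\[
\int\Lambda_n\,d\omega_n\ge\Lambda_n(u_n/2)/7\ge\Lambda_n(u_n)/14 .
\]
So $j_n(u_n)\to0$. If $u_n<1$, then $G_1(u_n)=1/2$. The strong Markov property
and the lack of memory of $\ee$ give
$P(S_\ee>x)\ge P(\bar S_\ee>x)P(S_\ee\ge0)$ for $x>0$. Integrating against
$u_ne^{-u_nx}dx$, we find
\[
j_n(u_n)\ge\tfrac12P(S_\ee\ge0)\ge\tfrac12j_n(1).
\]
The outer inequality is trivial if $u_n=1$. Hence $j_n(1)\to0$.

\emph{Step 2: the exponential time can be replaced by the time $1$.} The
function $t\mapsto\varphi_n(t,1)$ is subadditive. So
$\varphi_n(1,1)\le2\int_0^1\varphi_n(t,1)\,dt\le2e\,j_n(1)$, which gives one
implication.

For the other, suppose that $\varphi_n(1,1)\to0$ but $P(S_\ee>\eps)>2\delta$
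along a subsequence. The open set $O_n=\{t>0:P(S_t>\eps)>\delta\}$ then satisfies
$P(\ee\in O_n)>\delta$. Choose $L\in\IN$ with $e^{-L}\le\delta/2$. The image of
$O_n\cap(0,L)$ in $\IR/\IZ$ has measure at least $\delta/(2L)$. Raikov's
inequality \cite{Raikov} says that nonempty open subsets of $\IR/\IZ$ satisfy
\[
\mathrm{Leb}(O+O')\ge\min\{1,\mathrm{Leb}(O)+\mathrm{Leb}(O')\}.
\]
Also, $O+O=\IR/\IZ$ if $\mathrm{Leb}(O)>1/2$. So there is a $k$, depending only
on $\delta$, such that some $k$ elements of $O_n\cap(0,L)$ add up to an integer
$j\le kL$. Independence of increments gives $P(S_j>\eps)\ge\delta^k$. This
contradicts $\varphi_n(j,1)\le kL\,\varphi_n(1,1)\to0$.
\end{proof}

We now prove the theorem. If \eqref{eq:c1} and \eqref{eq:c2} hold, the two
lemmas show that $A_t/m_n\to t$ in probability. The convergence is locally
uniform by monotonicity. Together with \eqref{eq:lamperti} and \eqref{eq:Z}, this
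gives $Y\Rightarrow\mathrm{Fel}(\bar\beta,\bar v)$.

Conversely, suppose $Y\Rightarrow\bar Y=\mathrm{Fel}(\bar\beta,\bar v)$. We
recover the clock from the quadratic variation of $Y$. Put
$I_t=\int_0^tY_s\,dA_s$, so that the jump measure of $Y$ has compensator
$dI_t\,\Pi_2^{(n)}(dz)$. Fix $T>0$, and let
\[
p_n(\eps)=\Pi_2^{(n)}(|z|>\eps),\qquad
b_n=\int_{|z|\le1}z\,\Pi_2^{(n)}(dz),\qquad
s_n=\int_{|z|\le1}z^2\,\Pi_2^{(n)}(dz).
\]

\emph{Step 1: bounds on the characteristics.} Let $\zeta_\eps$ be the time of
the first jump of $Y$ of size larger than $\eps$. Since $\bar Y$ is continuous,
$p_n(\eps)EI_{T\wedge\zeta_\eps}=P(\zeta_\eps\le T)\to0$. So $p_n(\eps)I_T\to0$
in probability.

Let $\tilde Y$ be $Y$ with the jumps larger than $1$ removed. Then
$\tilde Y=y_0^{(n)}+b_nI+M$, where $M$ is a local martingale with
$\langle M\rangle=s_nI$. For $N>\sup_ny_0^{(n)}$ put
$\tau=T\wedge\zeta_1\wedge\inf\{t:Y_t>N\}$. On $[0,\tau]$ we have
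$0\le\tilde Y\le N+1$, and $EI_\tau\le N\,EA_T<\infty$. Taking expectations of
$\tilde Y_\tau$ and $\tilde Y_\tau^2$ gives
\[
|b_n|EI_\tau\le N+1,\qquad
s_nEI_\tau\le(N+1)^2+2(N+1)|b_n|EI_\tau\le3(N+1)^2 .
\]
As $\lim_N\limsup_nP(\tau<T)=0$, the variables $(|b_n|+s_n)I_T$ are tight.

\emph{Step 2: quadratic variation.} Suppose semimartingales with uniformly
bounded jumps converge weakly, and the variations of their drifts and their
predictable brackets are tight at each time. Then they converge jointly with
their quadratic variations; see \cite[Theorem 2.2]{KP} or
\cite[Theorem VI.6.26]{JS}. By Step 1 this applies to $\tilde Y$. The local
martingale $[\tilde Y]-s_nI$ has predictable bracket at most
$(\eps^2s_n+p_n(\eps))I$ for every $\eps>0$. So it tends to zero locally
uniformly in probability, and
\[
(Y,s_nI)\Rightarrow\Bigl(\bar Y,\ \bar v\int_0^\cdot\bar Y_s\,ds\Bigr).
\]
Since $\int_0^T\bar Y_s\,ds>0$ almost surely, $s_n>0$ for large $n$. Put
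$k_n=\bar v/s_n$. Then $I_T/k_n$ has a strictly positive weak limit. By Step 1,
$k_np_n(\eps)\to0$ and $k_nb_n$ is bounded. Pass to a subsequence along which
$k_nb_n\to\beta'$. By \eqref{eq:Z},
$Z(k_n\,\cdot)\Rightarrow\mathrm{Fel}(\beta',\bar v)$.

\emph{Step 3: the clock.} For $\delta>0$, Step 2 shows that
\[
\mathcal E_t:=\int_0^t\frac{k_n^{-1}dI_s-Y_s\,ds}{Y_s\vee\delta}\to0
\]
uniformly on $[0,T]$ in probability. As long as $Y\ge\delta$, we have
$\mathcal E_t=A_t/k_n-t$. Let $\sigma=\inf\{t:|A_t/k_n-t|\ge\eps\}$. If
$\sigma\le T$ and $Z(k_nu)\ge\delta$ for all $u\le T+\eps$, then $Y\ge\delta$ on
$[0,\sigma]$ and $|\mathcal E_\sigma|=\eps$. Because $A$ and $Z$ are independent,
\[
P(\sigma\le T)\,P\Bigl(\inf_{u\le T+\eps}Z(k_nu)\ge\delta\Bigr)\to0 .
\]
A Feller diffusion survives to any fixed time with positive probability. So for
small $\delta$ the second factor stays away from zero, and $A_t/k_n\to t$ in
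probability.

Lemmas \ref{lem:clock} and \ref{lem:spitzer} now give \eqref{eq:c1} and
$k_n\sim m_n$. Also $Y\Rightarrow\mathrm{Fel}(\beta',\bar v)$ by
\eqref{eq:lamperti}, so $\beta'=\bar\beta$, and \eqref{eq:c2} follows. Every
subsequence has a further subsequence along which this argument applies, so the
proof is complete. \qed

\subsection{Proofs of Corollary \ref{cor:lind} and Theorem \ref{thm:window}}

We begin with the resolvent of the reflected walk, a standard computation for
walks that are skip free downwards. Suppose $\mu_1^{(n)}(0)>0$, and put
\[
\psi_n(u)=\int(e^{-uz}-1)\,\Pi_1^{(n)}(dz),\qquad e_n(u)=n(e^{u/n}-1).
\]
The function $\psi_n$ is convex, vanishes at $0$ and tends to infinity. For
$\theta>0$ let $\Phi=\Phi_n(\theta)$ be the positive root of
$a_n\psi_n(\Phi)=\theta$. For the reflected walk started at a lattice point
$x\ge0$, with reflection term $\ell$, define
\[
\hat g_x(u)=E_x\int_0^\infty e^{-\theta s-uQ_s}\,ds,\qquad
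\hat\ell(x)=E_x\int_0^\infty e^{-\theta s}\,d\ell_s .
\]
Each suppressed jump at $0$ increases $\ell$ by $1/n$, and would have increased
$e^{-uQ}$ by $e_n(u)/n$. So Dynkin's formula gives
\[
(a_n\psi_n(u)-\theta)\hat g_x(u)=e_n(u)\hat\ell(x)-e^{-ux}.
\]
Setting $u=\Phi$ determines $\hat\ell$, and we obtain
\begin{equation}\label{eq:res}
\begin{gathered}
\hat\ell(x)=\frac{e^{-\Phi x}}{e_n(\Phi)},\qquad
\hat g_0(u)=\frac{e_n(u)-e_n(\Phi)}{e_n(\Phi)(a_n\psi_n(u)-\theta)},\\
\hat g_x(u)=e^{-\Phi x}\hat g_0(u)
+\frac{e^{-\Phi x}-e^{-ux}}{a_n\psi_n(u)-\theta}.
\end{gathered}
\end{equation}
The singularities at $u=\Phi$ are removable. In particular,
\begin{equation}\label{eq:U}
U_n(\theta)=\int_0^\infty e^{-u}\hat g_0(u)\,du
=\frac1{e_n(\Phi)}\int_0^\infty e^{-u}\,
\frac{e_n(u)-e_n(\Phi)}{a_n\psi_n(u)-\theta}\,du .
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:lind}]
Sufficiency is contained in Theorem \ref{thm:net}. For necessity, note that
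$\theta\hat g_0(u)=Ee^{-uQ_{\ee/\theta}}$ is nondecreasing in $\theta$. Letting
$\theta\downarrow0$ in \eqref{eq:res}, for $n$ so large that $\beta_1^{(n)}<0$,
shows that it is at least $|\beta_1^{(n)}|e_n(u)/\psi_n(u)$. By \eqref{eq:mn},
\[
\frac1{m_n}\ge\int_0^\infty e^{-u}\frac{|\beta_1^{(n)}|u}{\psi_n(u)}\,du .
\]
Taylor's formula gives
\[
\psi_n(u)=|\beta_1^{(n)}|u+\frac{u^2}2\int z^2\vartheta(uz)\,\Pi_1^{(n)}(dz),
\qquad\vartheta(t)=2\int_0^1(1-s)e^{-st}\,ds .
\]
The function $\vartheta$ is strictly decreasing, and $\vartheta(0)=1$. Fix
$\eps>0$ and take a subsequence along which
$\int_{z>\eps}z^2\,\Pi_1^{(n)}(dz)\to\delta$. Since $z\ge-1/n$, Fatou's lemma
yields
\[
\liminf_n\frac1{m_n}\ge\int_0^\infty
\frac{2|\beta_1|e^{-u}\,du}
{2|\beta_1|+u\bigl(v_1-\delta(1-\vartheta(\eps u))\bigr)}\ge\frac1{m_X},
\]
and the last inequality is strict if $\delta>0$. On the other hand,
\eqref{eq:c2} gives $m_ns_n\to m_Xv_2$, where $s_n\le v_2^{(n)}\to v_2$. This
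forces $\delta=0$, $m_n\to m_X$ and $v_2^{(n)}-s_n\to0$. The first conclusion
gives \eqref{eq:lind} for $i=1$. The last one, together with
$m_np_n(\eps)\to0$, gives it for $i=2$.
\end{proof}

From now on the hypotheses of Theorem \ref{thm:window} are in force, and we
write $\beta_n=\beta_1^{(n)}$.

\begin{lemma}\label{lem:asym}
Let $\theta_n>0$ be bounded. Put $\Phi_n=\Phi_n(\theta_n)$ and
$\chi_n=2\theta_n/(va_n\Phi_n)$. Then $\Phi_n$ is bounded,
\begin{equation}\label{eq:asym}
\chi_n\sim\frac{\sqrt{\beta_n^2+2v\theta_n/a_n}-\beta_n}v,\qquad
\theta_nU_n(\theta_n)\sim\Xi(\chi_n),
\end{equation}
and, uniformly for $u$ in bounded subsets of $\IR_+$,
\begin{equation}\label{eq:slope}
\frac{a_n\psi_n(u)-\theta_n}{u-\Phi_n}\sim\frac{a_nv}2(\chi_n+u).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:lind}, $\psi_n''\to v$ locally uniformly on $\IR_+$. Also
$\psi_n'(0)=-\beta_n$ is bounded. So there is a fixed $u$ with $\psi_n(u)\ge1$
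for all large $n$. It follows that $\mu_1^{(n)}(0)>0$ eventually and that
$\Phi_n$ is bounded. Taylor's formula gives
$\theta_n/a_n=-\beta_n\Phi_n+\tilde v_n\Phi_n^2/2$ with $\tilde v_n\to v$.
Solving this quadratic equation,
\[
v\chi_n=\sqrt{\beta_n^2+2\tilde v_n\theta_n/a_n}-\beta_n .
\]
The right side is a nonnegative, increasing and concave function of
$\tilde v_n\ge0$. This proves the first relation in \eqref{eq:asym}.

By the mean value theorem for the second divided difference at $0,\Phi_n,u$, the
left side of \eqref{eq:slope} equals
$\theta_n/\Phi_n+a_nu\,\psi_n''(\tilde u)/2$ for some
$\tilde u\in[0,u\vee\Phi_n]$. This proves \eqref{eq:slope}. Since $e_n'\to1$
locally uniformly, \eqref{eq:res} gives
$\theta_n\hat g_0(u)\sim\chi_n/(\chi_n+u)$, uniformly for bounded $u$. Both sides
are nonincreasing in $u$. For such a function, the interval $[L,\infty)$ carries
at most the fraction $e^{-L}$ of its integral against $e^{-u}du$. The second
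relation in \eqref{eq:asym} now follows from \eqref{eq:U}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:window}]
(i) As $a_nm_n\to\infty$, the Lindeberg central limit theorem shows that
\[
\frac{S_1(m_n)-a_nm_n\beta_n}{\sqrt{a_nm_nv}}\Rightarrow\mathcal N(0,1).
\]
So \eqref{eq:c1} is equivalent to $\beta_n\sqrt{a_nm_n}\to-\infty$. In comparing
this with $\gamma_n\to-\infty$ we may assume $\beta_n<0$. Passing to
subsequences, we may also assume that $a_n\beta_n^2$ either tends to infinity or
is bounded. In the first case both statements hold, since $m_n\ge1$.

In the second case $\beta_n\to0$. For $\delta>0$, Lemma \ref{lem:asym} gives
\[
U_n(\delta a_n\beta_n^2)\sim\frac{1+\sqrt{1+2v\delta}}{v\delta}\cdot
\frac{\log(1/|\beta_n|)}{a_n|\beta_n|}.
\]
By \eqref{eq:mn}, the left side is less than $1$ exactly when
$a_nm_n\beta_n^2>1/\delta$. The first factor on the right tends to infinity as
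$\delta\downarrow0$. Hence $a_nm_n\beta_n^2\to\infty$ if and only if
\begin{equation}\label{eq:log}
\frac{a_n|\beta_n|}{\log(1/|\beta_n|)}\to\infty .
\end{equation}
Here $\log(1/|\beta_n|)\ge\frac12\log a_n-O(1)$, so \eqref{eq:log} implies
$|\gamma_n|\to\infty$. Conversely, if $|\gamma_n|\to\infty$, then
$|\beta_n|\ge1/a_n$ eventually, and \eqref{eq:log} follows. Finally, when
$\beta_n\sqrt{a_nm_n}\to-\infty$, we take $\theta_n=1/m_n$ in \eqref{eq:asym}.
Then $\chi_n\sim2|\beta_n|/v$, and since $\Xi$ is increasing and concave,
$1/m_n\sim\Xi(2|\beta_n|/v)$.

(ii) Let $L_n=a_n/\log a_n$ and $\theta_n=1/k_n$, so that $a_nk_n=L_n^2$ and
$L_n\beta_n\to\gamma$. By Lemma \ref{lem:mclt},
$S_1(k_ns)/L_n\Rightarrow\gamma s+\sqrt vB_s$ as processes. Hence
\begin{equation}\label{eq:ell}
\ell_{k_ns}/L_n\Rightarrow\ell^\infty_s:=\sup_{r\le s}(-\gamma r-\sqrt vB_r).
\end{equation}
We show that $H$ is close to a multiple of $\ell$. By Lemma \ref{lem:asym}, both
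$L_n\chi_n$ and $U_n(\theta_n)$ converge to
$\chi=(\sqrt{\gamma^2+2v}-\gamma)/v>0$, and $L_n\Phi_n\to2/(v\chi)$. Thus
\[
\kappa_n:=U_n(\theta_n)e_n(\Phi_n)\sim\frac2{vL_n}.
\]
Put $J_s=\int_0^se^{-\theta_nr}\,d(H_r-\kappa_n\ell_r)$. By \eqref{eq:res},
\[
f_n(x):=E_xJ_\infty=\int_0^\infty e^{-u}\,
\frac{e^{-\Phi_nx}-e^{-ux}}{a_n\psi_n(u)-\theta_n}\,du .
\]
For all $x\ge0$,
\[
0\le\frac{e^{-\Phi_nx}-e^{-ux}}{u-\Phi_n}
=\int_0^xe^{-\Phi_n(x-r)-ur}\,dr\le\frac1{u\vee\Phi_n}.
\]
The left side of \eqref{eq:slope} is nondecreasing in $u$, by convexity.
Therefore
\[
0\le f_n(x)\le\frac C{a_n}\int_0^\infty
\frac{e^{-u}\,du}{(u\vee\Phi_n)(\chi_n+u\wedge1)}
\le\frac{C'L_n}{a_n}=\frac{C'}{\log a_n}.
\]

For fixed $n$, the total variation of $J$ is square integrable and has mean
$2U_n(\theta_n)$. The jumps of $J$ have size at most $\kappa_n/n$. The optional
projection of $J_\infty-J_s$ is $e^{-\theta_ns}f_n(Q_s)$. From the identity
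$J_\infty^2=\int_0^\infty[2(J_\infty-J_s)+(J_s-J_{s-})]\,dJ_s$ we get
\[
EJ_\infty^2\le2U_n(\theta_n)\bigl(2\|f_n\|_\infty+\kappa_n/n\bigr)\to0 .
\]
The process $J_s+e^{-\theta_ns}f_n(Q_s)$ is a martingale with terminal value
$J_\infty$. Doob's inequality gives $\sup_s|J_s|\to0$ in $L^2$. Integration by
parts yields
\[
\sup_{s\le k_nT}|H_s-\kappa_n\ell_s|\le2e^T\sup_s|J_s| .
\]
With \eqref{eq:ell}, this shows that $H_{k_n\cdot}\Rightarrow(2/v)\ell^\infty$.

Now $A_t/k_n\le s$ if and only if $H_{k_ns}\ge t$, and $\ell_s^\infty$ has no
atoms for $s>0$. So the finite-dimensional distributions of $A/k_n$ converge, in
$[0,\infty]$, to those of $\mathcal T_t=\inf\{s:\ell_s^\infty\ge vt/2\}$. This is
the first passage process of a Brownian motion with drift, and it has the stated
Laplace transform. It is finite if $\gamma\le0$. The assertion about $Y$ follows
from \eqref{eq:lamperti}, \eqref{eq:Z} and the independence of $A$ and $Z$.
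\end{proof}

\begin{remark}\label{rem:start}
Let the catalyst start at $x_0^{(n)}\ge1$, and let $T_n$ be the time at which
$S_1$ first hits $1-x_0^{(n)}$. The catalyst reaches the threshold at a time
$\tau_n\le T_n$, and $A_{\tau_n+t}=T_n+A'_t$, where $A'$ is a clock started at the
threshold. If $T_n\to0$ in probability, Lemma \ref{lem:clock}, and with it
Theorem \ref{thm:iff}, therefore remains valid with the same $m_n$. When
$\beta_1^{(n)}<0$ we have $ET_n=(x_0^{(n)}-1)/(a_n|\beta_1^{(n)}|)$. So Corollary
\ref{cor:lind} holds for every bounded sequence $x_0^{(n)}$, which covers all the
initial states allowed in \cite{BR}.
\end{remark}

\end{document}
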